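\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LBin}{\textsc{L-BinPack}}
\newcommand{\LStrip}{\textsc{L-StripPack}}
\newcommand{\Sorting}{\textsc{BinSorting}}
\newcommand{\CoinFit}{\textsc{CoinFit}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bs}{\mathbf s}
\newcommand{\bp}{\mathbf p}
\newcommand{\E}{\mathbb E}

\title{Tight Bounds for Online Packing of L-Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online packing of $n$ L-shaped polygons into unit bins by translation.
Gerlach, Hennies, and Kleist (SoCG 2026) proved a lower bound of
$\Omega(n/\log n)$ on the competitive ratio and asked whether one can do better
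than opening a bin for every item. We show that no deterministic algorithm can:
the best competitive ratio is exactly $n$. Randomization saves a factor of two
and no more. The best randomized ratio lies between $(n+1)/2$ and
$n/2+O(\sqrt n\log n)$.

For strip packing, and for bin packing of L-shapes with an arm of length at most
$1/2$, we show that the best ratio is $\Theta(n/\log n)$, with or without
randomization. Finally, we consider inputs whose parameters have $n^C$ bits. For
every constant $C$, the ratio for bin packing then drops to $O(n^{1-\delta})$ for
some $\delta>0$, but the best exponent tends to $1$ as $C$ grows.
\end{abstract}

\section{Introduction}

In an online packing problem, each piece must be given its final position before
the next piece is known. How much this costs depends on the geometry of the
pieces. Rectangles can be packed within a constant factor of the
optimum~\cite{BS,Han}, and convex polygons can be translated into a strip within
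a polylogarithmic factor~\cite{TSP}. Gerlach, Hennies, and Kleist~\cite{GHK}
discovered that a single reflex corner changes the picture. They considered the
problem \LBin, in which $n$ L-shapes have to be translated into as few unit
squares as possible, and proved that every deterministic online algorithm has
competitive ratio $\Omega(n/\log n)$. The only upper bound was the ratio $n$ of
the \emph{trivial algorithm}, which never puts two items into one bin. They
showed that this algorithm is optimal for orthogonal 8-gons and left open whether
it can be beaten for L-shapes.

We answer this question and also determine the effect of randomization.
Table~\ref{tab} summarizes the results, and Section~\ref{sec:notions} contains the
definitions. None of our algorithms needs to know $n$.

\begin{table}[ht]
\centering
\caption{Bounds on the best competitive ratios for packing L-shapes. The lower
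bounds of~\cite{GHK} are for deterministic algorithms.}\label{tab}
\smallskip
\begin{tabular}{lccc}
\toprule
Variant & Lower bound in~\cite{GHK} & New lower bound & Upper bound\\
\midrule
Bins, deterministic & $\Omega(n/\log n)$ & $n$ & $n$ (trivial)\\
Bins, randomized & -- & $(n+1)/2$ & $n/2+O(\sqrt n\log n)$\\
Strip, deterministic & $\Omega(n/\log n)$ & -- & $O(n/\log n)$\\
Strip, randomized & -- & $\Omega(n/\log n)$ & $O(n/\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Bin packing.}
Our main result is that the trivial algorithm is optimal for L-shapes, whatever
the value of the offline optimum.

\begin{theorem}\label{thm:det}
For every deterministic online algorithm for \LBin\ and all $1\le k\le n$, there
is a sequence of $n$ L-shapes with $\OPT=k$ on which the algorithm uses $n$ bins.
Hence the best absolute competitive ratio is exactly $n$, and every asymptotic
competitive ratio is at least $n-O(1)$.
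\end{theorem}

As in~\cite{GHK}, the horizontal arms dictate the order of the shapes in a bin.
The hard instances of~\cite{GHK} have identical parameters in the $x$-direction,
so that an algorithm can fit logarithmically many shapes into a bin by
bisection. We also vary these parameters, on a logarithmic scale. Then every
position lies far to the left or far to the right from the viewpoint of later
shapes, and a single shape blocks its bin.

An algorithm can thus keep a bin usable only by guessing on which side the later
shapes belong. We show that a fair coin is essentially the best way to guess, on
every input.

\begin{theorem}\label{thm:rand}
For randomized online algorithms for \LBin, the following holds.
\begin{enumerate}
\item Every absolute competitive ratio is at least $(n+1)/2$, and every
asymptotic competitive ratio is at least $n/2-O(1)$.
\item There is an algorithm with absolute competitive ratio
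$n/2+O(\sqrt n\log n)$.
\end{enumerate}
\end{theorem}

\paragraph{Strip packing and short arms.}
A lower bound of $\Omega(n/\log n)$ for the strip packing problem \LStrip\ is
also proved in~\cite{GHK}. Here the logarithm turns out to be necessary.

\begin{theorem}\label{thm:strip}
For each of the following problems, there is a deterministic online algorithm
with absolute competitive ratio $O(n/\log n)$, and every randomized online
algorithm has asymptotic competitive ratio $\Omega(n/\log n)$:
\begin{enumerate}
\item \LStrip;
\item \LBin\ for L-shapes that have at least one arm of length at most $1/2$.
\end{enumerate}
\end{theorem}

If both arms have length at most $1/2$, the ratio for \LBin\ is
constant~\cite{GHK}. So the best ratio is $\Theta(1)$, $\Theta(n/\log n)$, or
$\Theta(n)$ according to whether zero, one, or two arms may be longer than $1/2$.

\paragraph{Polynomial precision.}
The hard instances in~\cite{GHK} and in Theorem~\ref{thm:det} contain arms of
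doubly exponentially small thickness. It is natural to ask what remains for
inputs of polynomial encoding length. We say that an instance has
\emph{precision} $b$ if all parameters of its shapes are multiples of $2^{-b}$.

\begin{theorem}\label{thm:prec}
For \LBin, the following holds.
\begin{enumerate}
\item For every $\delta>0$ there is an integer $C$ such that every randomized
online algorithm has asymptotic competitive ratio $\Omega(n^{1-\delta})$ on
instances of precision $n^C$.
\item For every integer $C\ge1$ there are $\delta>0$ and a deterministic online
algorithm with absolute competitive ratio $O(n^{1-\delta})$ on instances of
precision $n^C$.
\end{enumerate}
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:notions} introduces the notation and the basic geometry.
Section~\ref{sec:lower} proves Theorems~\ref{thm:det} and~\ref{thm:rand}(i).
Section~\ref{sec:strip} proves Theorem~\ref{thm:strip}, which is used in the proof
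of Theorem~\ref{thm:rand}(ii) in Section~\ref{sec:coin}. Section~\ref{sec:prec}
treats polynomial precision.

\subsection{Related work}

\paragraph{Orthogonal polygons.}
The closest work is~\cite{GHK}, and we take several ideas from it: forcing an
order by geometrically growing thicknesses, the reduction from a sorting game
called \Sorting, the bisection strategies for both players of that game, and,
from the lower bound for 8-gons, an adversary that branches on the
$x$-coordinate chosen by the algorithm. We also use two of its algorithms
(Fact~\ref{fact:GHK}). In the offline setting, Dell'Arriva, de Oliveira Silva,
and Miyazawa~\cite{DOM} give asymptotic approximation schemes for certain classes
of non-convex polygons.

\paragraph{Convex polygons.}
Aamand, Abrahamsen, Beretta, and Kleist~\cite{AABK} introduced online sorting as
a tool for translational packing and proved superconstant lower bounds for convex
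polygons. Aamand, Abrahamsen, Bartlmae, Khan, Kleist, and T\'oth~\cite{TSP}
recently obtained an $O(\log^2n)$-competitive algorithm for strip packing of
convex polygons.

\paragraph{Online coloring and chain partitions.}
The proof of Theorem~\ref{thm:prec}(ii) uses the interval coloring algorithm of
Kierstead and Trotter~\cite{KT}. It also uses a labeling argument, attributed to
Schmerl and Szemer\'edi, that partitions two-dimensional orders into chains
online; see the survey~\cite{survey}. Substituting a hard instance into itself,
as we do for Theorem~\ref{thm:prec}(i), is a known way to amplify online lower
bounds; see Bartal, Fiat, and Leonardi~\cite{BFL}.

\section{Notions: objects, competitive ratios, and stacks}\label{sec:notions}

\paragraph{Objects and problems.}
An \emph{L-shape} is the union of a horizontal arm $[0,\ell_x]\times[0,w_y]$ and a
vertical arm $[0,w_x]\times[0,\ell_y]$, where $0<w_z\le\ell_z\le1$ for
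$z\in\{x,y\}$. Its \emph{thickness} is $\bw=(w_x,w_y)$ and its \emph{slack} is
$\bs=(s_x,s_y)=(1-\ell_x,1-\ell_y)$. These two vectors determine the shape. We
write $\bw_i,\bs_i$ for the vectors of a shape $L_i$. Inequalities and minima of
vectors are taken coordinatewise, and logarithms are binary. The \emph{position}
$\bp=(x,y)$ of a translate is its lower left corner, so the translate lies in the
unit bin if and only if $\mathbf 0\le\bp\le\bs$.

A shape is \emph{large} if $\ell_x,\ell_y>1/2$, \emph{small} if
$\ell_x,\ell_y\le1/2$, and \emph{symmetric} if $\ell_x=\ell_y$ and $w_x=w_y$. In a
packing, the shapes have disjoint interiors. The cost in \LBin\ is the number of
nonempty bins. In \LStrip, the container is $[0,\infty)\times[0,1]$ and the cost
is the largest occupied $x$-coordinate.

\paragraph{Competitive ratios.}
An algorithm has \emph{asymptotic competitive ratio} $f(n)$ if there is a
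constant $\beta$ such that its cost on every sequence of $n$ shapes is at most
$f(n)\cdot\OPT+\beta$, where $\OPT$ is the offline optimum. The ratio is
\emph{absolute} if $\beta=0$. For randomized algorithms, we take the expected
cost on a fixed sequence; that is, the adversary is oblivious. By averaging, a
lower bound on the expected cost of all deterministic algorithms on a random
sequence also holds for each randomized algorithm on some fixed sequence.

We use the following two results as black boxes.

\begin{fact}[\cite{GHK}]\label{fact:GHK}
There are deterministic online algorithms for \LBin\ that use at most
$8\cdot\OPT+7$ bins if all shapes are small, and at most $33\cdot\OPT+2$ bins if
all shapes are large and symmetric.
\end{fact}

\begin{fact}[\cite{KT}]\label{fact:KT}
Intervals can be colored online such that intersecting intervals get different
colors and at most $3\omega$ colors are used, where $\omega$ is the largest number
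of pairwise intersecting intervals.
\end{fact}

\paragraph{Stacks.}
A shape $L$ at position $\bp$ \emph{precedes} a shape $L'$ at position $\bp'$ if
$\bp+\bw\le\bp'$. This relation is transitive. A \emph{stack} is a set of shapes
in one bin that is linearly ordered by precedence. The next lemma collects what
we need about stacks; similar observations appear in~\cite{GHK}.

\begin{lemma}\label{lem:stack}
The following statements hold.
\begin{enumerate}
\item If $L$ precedes $L'$, then their interiors are disjoint.
\item If $L$ and $L'$ have disjoint interiors but their bounding boxes do not,
then one of them precedes the other. In particular, the large shapes in a bin form
a stack.
\item Shapes $L_1,\dots,L_m$ can be stacked in this order if and only if
$\sum_{i<j}\bw_i\le\bs_j$ for all $j$.
\item For every $\gamma>0$, a shape $L_j$ in a stack has fewer than $2\gamma$
predecessors $L_i$ with $\gamma\bw_i\not\le\bs_j$.
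\end{enumerate}
\end{lemma}

\begin{proof}
(i) The shape $L'$ lies in the quadrant above and to the right of $\bp+\bw$, which
avoids the interior of $L$.

(ii) As the bounding boxes overlap, the vertical arm of $L$ avoids the horizontal
arm of $L'$ only if $x+w_x\le x'$ or $y'+w'_y\le y$. Symmetrically, we have
$x'+w'_x\le x$ or $y+w_y\le y'$. The two conditions on $x$ exclude each other, and
so do the two conditions on $y$. Hence one shape precedes the other. The bounding
box of a large shape contains the center of its bin in the interior.

(iii) In a stack, we have $\sum_{i<j}\bw_i\le\bp_j\le\bs_j$. Conversely, place
$L_j$ at $\sum_{i<j}\bw_i$.

(iv) By (iii), the condition fails in each coordinate for fewer than $\gamma$
predecessors.
\end{proof}

\section{Linear lower bounds -- Proofs of Theorems~\ref{thm:det}
and~\ref{thm:rand}(i)}\label{sec:lower}

\subsection{A family of L-shapes}

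Fix positive integers $n$ and $N$, and let $e(k)=(n+2)^{k-N-1}$. For integers
$a,b,c\in[0,N]$, let $L(a,b,c)$ be the L-shape with
\[
\bw=\bigl(e(a),e(c)\bigr)\qquad\text{and}\qquad\bs=\bigl(e(b),e(c)\bigr).
\]
All four numbers are at most $1/3$, so this is a large L-shape.

\begin{lemma}\label{lem:offline}
The shapes $L(a_i,b_i,c_i)$, $1\le i\le n$, fit into one bin if the $c_i$ are
distinct and $\max_i a_i<\min_i b_i$.
\end{lemma}

\begin{proof}
Order the shapes by increasing $c_i$. The shapes before $L(a_j,b_j,c_j)$ have total
thickness at most $n\cdot e(b_j-1)\le e(b_j)$ in the $x$-direction and at most
$n\cdot e(c_j-1)\le e(c_j)$ in the $y$-direction. Now apply
Lemma~\ref{lem:stack}(iii).
\end{proof}

\begin{lemma}\label{lem:block}
Let $L=L(a,b,c)$ be placed in a bin with $x$-coordinate $x$. Then
$L'=L(a',b',c')$ cannot be added to this bin if
\begin{enumerate}
\item $c'>c$ and $e(b')\le x$, or
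\item $c'<c$ and $x<e(a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both shapes lie in the bin. By Lemma~\ref{lem:stack}(ii), one precedes
the other. The shape with the larger third parameter cannot come first, because
its $y$-thickness exceeds the $y$-slack of the other one. In case (i), $L$
therefore precedes $L'$, and the $x$-coordinate of $L'$ is greater than
$x\ge e(b')$. This exceeds its slack. In case (ii), $L'$ precedes $L$, which
requires $x\ge e(a')$.
\end{proof}

\subsection{Deterministic algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We start with $k=1$. Let $N=2^n$ and $[a_1,b_1]=[0,N]$. In round $i$, the adversary
computes the midpoint $m_i=(a_i+b_i)/2$ and presents $L_i=L(a_i,b_i,N-m_i)$. It
observes the $x$-coordinate $x_i$ chosen by the algorithm and sets
\[
[a_{i+1},b_{i+1}]=
\begin{cases}
[a_i,m_i]&\text{if }x_i\ge e(m_i),\\
[m_i,b_i]&\text{if }x_i<e(m_i).
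\end{cases}
\]
The interval $[a_i,b_i]$ has length $2^{n-i+1}\ge2$ for $i\le n$, so $m_i$ is an
integer in its interior. The intervals are nested and the midpoints are distinct.
By Lemma~\ref{lem:offline}, all $n$ shapes fit into one bin.

Let $i<j$. If $x_i\ge e(m_i)$, then $m_j<b_j\le m_i$. Thus $N-m_j>N-m_i$ and
$e(b_j)\le x_i$, and Lemma~\ref{lem:block}(i) applies. If $x_i<e(m_i)$, then
$m_i\le a_j<m_j$, and Lemma~\ref{lem:block}(ii) applies. In both cases $L_j$
cannot join the bin of $L_i$. So the algorithm uses $n$ bins.

For general $k$, run this adversary with $n-k+1$ shapes. Then present $k-1$ shapes
with $\bw=(1/2,1/2)$ and $\bs=(0,0)$. Such a shape is large, cannot be preceded by
any shape, and cannot precede any shape of the sequence. It therefore needs a bin
of its own in every packing.
\end{proof}

\subsection{Randomized algorithms}

An oblivious adversary does not see $x_i$. It chooses a short random subinterval,
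which is unlikely to contain $x_i$, and guesses the harmful side.

\begin{proof}[Proof of Theorem~\ref{thm:rand}(i)]
Fix an integer $M\ge2$ and let $N=M^n$. Start with $I_1=[0,N]$ and $J_1=[0,2^n]$.
In round $i$, present $L_i=L(a_i,b_i,c_i)$, where $I_i=[a_i,b_i]$ and $c_i$ is the
midpoint of $J_i$. Then cut $I_i$ into $M$ equal parts and let $I_{i+1}$ be a
uniformly random one. Independently, let $J_{i+1}$ be a uniformly random half of
$J_i$. By Lemma~\ref{lem:offline}, we always have $\OPT=1$.

Consider a deterministic algorithm, and condition on everything up to the
placement of $L_i$ at $x$-coordinate $x_i$. At most one of the $M$ parts $[a,b]$
satisfies $e(a)\le x_i<e(b)$. Suppose that $I_{i+1}=[a,b]$ is another part. If
$e(b)\le x_i$ and $J_{i+1}$ is the upper half of $J_i$, then all later shapes
satisfy Lemma~\ref{lem:block}(i). If $x_i<e(a)$ and $J_{i+1}$ is the lower half,
then they all satisfy Lemma~\ref{lem:block}(ii). Hence $L_i$ is the last shape
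that enters its bin with probability at least $(1-1/M)/2$.

Every used bin has exactly one last shape, and $L_n$ is always one of them. So
the expected number of bins is at least $1+(n-1)(1-1/M)/2$. This tends to
$(n+1)/2$ as $M\to\infty$.
\end{proof}

\section{Strip packing and short arms -- Proof of
Theorem~\ref{thm:strip}}\label{sec:strip}

\subsection{The algorithm}

We pack the shapes into \emph{boxes}, which are rectangles of height $1$. A box is
opened only when it receives a shape.

\begin{lemma}\label{lem:boxes}
There is a deterministic online algorithm that packs $n$ L-shapes into boxes of
total width $O(n/\log n)\cdot W$, where $W$ is the optimal cost for \LStrip. If
$\ell_x\le1/2$ for all shapes, then all boxes have width at most $1$.
\end{lemma}

\begin{proof}
Cut the input into phases of $N=2,4,8,\dots$ shapes and treat each phase
separately. It suffices to use total width $O(N/\log N)\cdot W$ in each phase. Let
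$r=\lceil\frac12\log N\rceil$.

For a power of two $D\le1$, \emph{class} $D$ consists of the shapes with
$D/2<\ell_x\le D$. They are packed into boxes of width $2D$, which is at most $1$
if $\ell_x\le1/2$. Let $n_D$ be the size of the class. If $n_D>0$, then $D<2W$. We
claim that
\begin{equation}\label{eq:boxes}
n_D/r+O(\sqrt N\cdot W/D)
\end{equation}
boxes suffice for the class. We distinguish three kinds of shapes.

\emph{Shapes with $\ell_y\le1/2$.} Stretching the $x$-axis by $1/(2D)$ turns boxes
into unit bins and these shapes into small shapes. In an optimal strip packing,
the shapes with $x$-coordinate in $[kD,(k+1)D)$ lie in $[kD,(k+2)D]\times[0,1]$. So
$\lceil W/D\rceil$ boxes suffice offline, and Fact~\ref{fact:GHK} gives an online
packing into $O(W/D)$ boxes.

\emph{Shapes with $\ell_y>1/2$ and $w_x>D/2^r$.} Each of them gets its own box. As
each has area greater than $D/2^{r+1}$, there are at most
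$2^{r+1}W/D=O(\sqrt N\cdot W/D)$ of them.

\emph{Shapes with $\ell_y>1/2$ and $w_x\le D/2^r$.} For such a shape $L$, let $L^*$
be the large symmetric shape with arm length $\ell_y$ and thickness $w_y$. In an
optimal strip packing, the interior of the horizontal arm of $L$ meets one of the
lines $x=kD/2$ with integer $0<k<2W/D$. Assign $L$ to such a line. The shapes
assigned to one line have disjoint intervals $(y,y+w_y)$, so placing each $L^*$ at
$(y,y)$ yields a stack. Hence the shapes $L^*$ fit into at most $2W/D$ bins.

We feed the shapes $L^*$ to the algorithm of Fact~\ref{fact:GHK}. Its bins divide
our shapes into $O(W/D)$ \emph{groups}. We give $L$ the $y$-coordinate of $L^*$,
which is at most $s_y$. By Lemma~\ref{lem:stack}(ii), the intervals $(y,y+w_y)$
within a group are disjoint. Each group fills one box at a time, with $r$ shapes
per box. The $x$-coordinate of a new shape is the average of the $x$-coordinates
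of its two neighbors in the $y$-order of its box. A missing lower neighbor counts
as $0$, and a missing upper neighbor counts as $D$. The resulting $x$-coordinates
are distinct multiples of $D/2^r$ in $(0,D)$, and they increase with $y$. So the
shapes lie in the box and are ordered by precedence. This uses at most
$n_D/r+O(W/D)$ boxes and proves the claim.

Class $D$ never uses more than $n_D$ boxes, so the classes with $D\le W/N$ have
total width at most $2W$. At most $\log N+2$ nonempty classes remain. By
\eqref{eq:boxes}, their boxes have total width at most
$4WN/r+O(W\sqrt N\log N)=O(N/\log N)\cdot W$.
\end{proof}

Placing the boxes side by side gives the upper bound in
Theorem~\ref{thm:strip}(i). For (ii), consider the shapes with $\ell_x\le1/2$. We
put their boxes into a current bin from left to right and open a new bin when a box
does not fit. The number of bins is at most one more than twice the total width.
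Moreover, $W$ is at most the optimal number of bins. The shapes with
$\ell_x>1/2\ge\ell_y$ are packed in the same way into separate bins, with the axes
exchanged.

\subsection{A random instance of bin sorting}

In the game \Sorting\ of~\cite{GHK}, distinct numbers arrive online and must be
written irrevocably into arrays with $g$ slots, such that the entries of each
array increase from left to right. The aim is to use few arrays. We define a
random input for this game. Its first level suffices for
Theorem~\ref{thm:strip}, and the higher levels are needed for
Theorem~\ref{thm:prec}.

Fix an integer $k\ge2$. The sequence $S_t$ consists of $k^t$ distinct integers in
$[0,2^{kt})$. Let $S_0=(0)$. For $t\ge1$, start with $J_1=[0,2^k]$ and do the
following for $i=1,\dots,k$. Let $c_i$ be the midpoint of $J_i$. Present
\emph{block} $i$, which is an independent copy of $S_{t-1}$ with
$c_i\cdot2^{k(t-1)}$ added to every number. Afterwards, let $J_{i+1}$ be a
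uniformly random half of $J_i$.

\begin{lemma}\label{lem:array}
Let $0<\alpha\le1$ and $\kappa=1/(1-2^{-\alpha})$. Suppose that a deterministic
online strategy writes $X$ numbers of $S_t$ into one increasing array with
$g\ge0$ slots and discards the others. Then
\[
\E[X]\le\kappa^t g^\alpha\Pr[X\ge1].
\]
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ is clear. Let $t\ge1$, and let $X_i$ count
the numbers written from block $i$. When block $i$ starts, every entry of the array
is either smaller than all remaining numbers or larger than all of them. So the
remaining numbers must go into one interval of free slots, namely the one between
the smaller and the larger entries. Let $G_i$ be its size, so that $G_1=g$.
Conditioning on the history before block $i$ and applying the induction hypothesis
gives
\[
\E[X_i]\le\kappa^{t-1}\,\E\bigl[G_i^\alpha\cdot\mathbf 1_{X_i\ge1}\bigr].
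\]
If $X_i=0$, then $G_{i+1}=G_i$. Otherwise, the choice of $J_{i+1}$ selects either
the part of the interval before the entries of block $i$ or the part after them,
each with probability $1/2$. We define $G_{k+1}$ by the same rule. The two parts
have total size at most $G_i$. So if $X_i\ge1$, concavity shows that the expectation
of $G_{i+1}^\alpha$ over the choice of $J_{i+1}$ is at most $2^{-\alpha}G_i^\alpha$.
Hence
\[
\E\bigl[G_i^\alpha\cdot\mathbf 1_{X_i\ge1}\bigr]\le
\kappa\,\E\bigl[G_i^\alpha-G_{i+1}^\alpha\bigr].
\]
Summing over $i$ yields $\E[X]\le\kappa^t\,\E[g^\alpha-G_{k+1}^\alpha]$. The claim
follows because $G_{k+1}=g$ whenever $X=0$.
\end{proof}

\subsection{From packing to bin sorting}

The following reduction is essentially the one in~\cite{GHK}.

\begin{lemma}\label{lem:product}
Let $k\ge2$, $t\ge1$, and $k^t\le n\le k^{t+1}$ be integers. There is a random
sequence of $n$ L-shapes with $\ell_x=1/2$ that always fits into one bin, and on
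which every online algorithm for \LBin\ or \LStrip\ has expected cost at least
\[
\frac14\Bigl(\frac{k}{4\log k}\Bigr)^t.
\]
If $k$ is a power of two, then the sequence has precision $n^{k+1}$.
\end{lemma}

\begin{proof}
Let $g=k^{t+1}$ and $R=2^{kt}+n$. Append $n-k^t$ fixed distinct integers from
$[2^{kt},R)$ to $S_t$. Replace each number $c$ by the L-shape with
\[
\bw=\bigl(1/(2g),\,2^{c-R-1}\bigr)\qquad\text{and}\qquad
\bs=\bigl(1/2,\,2^{c-R-1}\bigr).
\]
By Lemma~\ref{lem:stack}(iii), these shapes can be stacked in increasing order of
$c$. The claim about the precision follows from $R+1\le n^k+n+1\le n^{k+1}$ and
$2g\le2n^2$.

Consider a deterministic packing algorithm. For each container and each integer
$j\ge0$, create an array with slots $0,\dots,g-1$. If the shape of $c$ is placed in
this container with $x\in[j/2,(j+1)/2)$, write $c$ into slot
$\lfloor2gx\rfloor-jg$. Any two shapes of one array have overlapping bounding boxes,
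so one precedes the other. As in Lemma~\ref{lem:block}, the one with the smaller
number comes first. Their $x$-coordinates differ by at least $1/(2g)$, so the
smaller number gets a strictly smaller slot. Thus we obtain a solution of \Sorting.
A bin accounts for at most two nonempty arrays, and a strip packing of cost $W$ for
at most $2W$. So the cost is at least half the number $A$ of nonempty arrays.

Apply Lemma~\ref{lem:array} to every array with $\alpha=1/\log k$. Then
$g^\alpha=2^{t+1}$, and $\kappa\le2\log k$ because $1-2^{-\alpha}\ge\alpha/2$. Every
number of $S_t$ is written into some array. Summing over the arrays gives
$k^t\le(2\log k)^t\,2^{t+1}\,\E[A]$, which proves the lemma.
\end{proof}

For $t=1$ and $k=n$, the expected cost is at least $n/(16\log n)$, while $\OPT\le1$
in both problems. This finishes the proof of Theorem~\ref{thm:strip}.

\section{A randomized algorithm -- Proof of
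Theorem~\ref{thm:rand}(ii)}\label{sec:coin}

The main task is to pack large shapes. Our algorithm \CoinFit\ fills each bin from
two opposite corners and lets a coin decide which corner a shape is pushed to.

\subsection{The algorithm}

Each packed shape is either \emph{low} or \emph{high}. The \emph{rank} $r_i$ of $L_i$
is $r$ if $L_i$ was the $r$th shape put into its bin. Let $\gamma(r)=r(r+1)$, so that
$\sum_{r\ge1}1/\gamma(r)=1$. A bin that contains $m$ shapes \emph{accepts} a new shape
$L_j$ if
\begin{align*}
\gamma(r_i)\,\bw_i&\le\bs_j\quad\text{for every low shape $L_i$ in the bin, and}\\
\gamma(m+1)\,\bw_j&\le\bs_i\quad\text{for every high shape $L_i$ in the bin.}
\end{align*}
In particular, an empty bin accepts every shape.

\CoinFit\ assigns $L_j$ to the first bin that accepts it. Then it tosses a fair coin
to declare $L_j$ low or high. If $L_j$ is low, its position is the sum of the
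thicknesses of the earlier low shapes in the bin. If $L_j$ is high, its position is
$\min\{\bs_j,\bp-\bw_j\}$, where $\bp$ is the position of the most recent high shape
in the bin. If there is no such shape, its position is $\bs_j$.

\begin{lemma}\label{lem:valid}
\CoinFit\ produces a valid packing.
\end{lemma}

\begin{proof}
At any time, list the low shapes of a bin in order of arrival, followed by its high
shapes in reverse order of arrival. For this proof, number the shapes along the
list. Every shape was inserted between the low and the high shapes present at its
arrival. Hence the acceptance rule guarantees $\gamma(r_i)\bw_i\le\bs_j$ for all
$i<j$. As the ranks are distinct, we obtain
\begin{equation}\label{eq:feasible}
\sum_{i<j}\bw_i\le\bs_j\qquad\text{for all }j.
\end{equation}
A low shape $L_j$ has position $\bp_j=\sum_{i<j}\bw_i$. For a high shape $L_j$,
unrolling the definition and using \eqref{eq:feasible} gives
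\[
\bs_j\ \ge\ \bp_j=\min_{h\ge j}\Bigl(\bs_h-\sum_{j\le i<h}\bw_i\Bigr)
\ \ge\ \sum_{i<j}\bw_i.
\]
So all shapes lie in the bin, and the last low shape precedes the first high shape
of the list. Two consecutive low shapes, or two consecutive high shapes, are in
precedence order by construction. Thus the shapes form a stack.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:coin}
If $n\ge2$ large shapes fit into one bin, then \CoinFit\ uses at most
$n/2+O(\sqrt n\log n)$ bins in expectation.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_n$ be the shapes in order of arrival. Fix a packing into one bin. It
is a stack, and we write $i\prec j$ if $L_i$ precedes $L_j$ in it. This order does not
depend on the coins. For $i<j$, we say that $L_i$ \emph{agrees} with $L_j$ if $L_i$ is
low and $i\prec j$, or if $L_i$ is high and $j\prec i$. For fixed $j$, each coin makes
its shape agree with $L_j$ with probability $1/2$, independently of the past.

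Let $m=\lceil3\log n\rceil$. We exclude two bad events.
\begin{enumerate}
\item For some $j$, more than $n/2+\sqrt{n\ln n}$ earlier shapes disagree with $L_j$.
By Hoeffding's inequality, this has probability at most $n\cdot n^{-2}=1/n$.
\item For some $j$, some bin receives at least $m$ shapes before $L_j$ arrives, and
the first $m$ of them agree with $L_j$. Each coin is tossed after the bin has been
chosen. So for a fixed $j$ and a fixed bin, the probability is at most $2^{-m}$. In
total, it is at most $n^2\,2^{-m}\le1/n$.
\end{enumerate}
As we never use more than $n$ bins, these events add at most $2$ to the expectation.
Assume that neither occurs.

Call a pair $i\prec j$ \emph{tight} if $\gamma(m)\bw_i\not\le\bs_j$, and let $d_j$ be
the number of tight pairs that contain $j$ in either role. By
Lemma~\ref{lem:stack}(iv), we have $\sum_jd_j\le4\gamma(m)n$. With
$\Delta=2\sqrt{\gamma(m)n}$, at most $\Delta$ indices satisfy $d_j>\Delta$.

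Consider a bin that does not accept $L_j$ and in which all shapes agree with $L_j$.
By (ii), it contains fewer than $m$ shapes. Hence it contains a low shape $L_i$ with
$\gamma(m)\bw_i\not\le\bs_j$ or a high shape $L_i$ with $\gamma(m)\bw_j\not\le\bs_i$.
Since $L_i$ agrees with $L_j$, we have $i\prec j$ in the first case and $j\prec i$ in
the second. In both cases, $i$ and $j$ form a tight pair. So there are at most $d_j$
such bins. Every other bin that does not accept $L_j$ contains a shape that disagrees
with $L_j$.

By (i), each shape with $d_j\le\Delta$ therefore goes into one of the first
$n/2+\sqrt{n\ln n}+\Delta+1$ bins. The other shapes occupy at most $\Delta$ further
bins. As $\Delta=O(\sqrt n\log n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}(ii)]
Pack the $n_1$ large shapes with \CoinFit. Pack the $n_2$ other shapes into separate
bins with the algorithm of Theorem~\ref{thm:strip}(ii). If $\OPT\ge2$, we use at most
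$n\le(n/2)\cdot\OPT$ bins. If $\OPT=1$, the large shapes need
$n_1/2+O(\sqrt n\log n)$ bins in expectation, and the others need
$O(n_2/\log(n_2+2))\le n_2/2+O(1)$ bins.
\end{proof}

\section{Polynomial precision -- Proof of Theorem~\ref{thm:prec}}\label{sec:prec}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:prec}(i)]
We may assume $\delta<1$. Choose a power of two $k\ge2$ with $4\log k\le k^\delta$,
and let $C=k+1$. For $n\ge k$, apply Lemma~\ref{lem:product} with
$t=\lfloor\log_kn\rfloor$. The instances have precision $n^C$ and $\OPT=1$. The
expected cost is at least $\frac14k^{t(1-\delta)}\ge n^{1-\delta}/(4k)$.
\end{proof}

\subsection{Bin sorting with a bounded universe}

For the upper bound, we first show that \Sorting\ becomes easier if the universe is
small. We view its elements as strings in lexicographic order.

\begin{lemma}\label{lem:strings}
Distinct strings of length $d$ over an ordered alphabet of size $G$ can be sorted
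online into arrays with $3^d$ slots such that, for every integer $m\ge0$, any $n$
strings occupy at most $2^dG^m+n2^{-m}$ arrays.
\end{lemma}

\begin{proof}
For $d=0$, there is only one string, and it gets one array. For $d\ge1$, we run one
copy of the algorithm for length $d-1$ for each first letter. We call the arrays of
these copies \emph{subarrays}, and we call an array \emph{single} if it holds exactly
one subarray. Suppose that the copy for a letter $a$ opens a subarray. If some single
array belongs to a letter $a'\ne a$, the new subarray becomes its left third if
$a<a'$ and its right third if $a>a'$. Otherwise, it becomes the middle third of a new
array. All arrays remain sorted, and at any time all single arrays belong to the same
letter.

Call this letter \emph{special} at the end of the input; if there is no single array,
choose any letter. If the special letter is $a^*$ and the copy for $a$ has opened
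$A_a$ subarrays, then we have used at most $A_{a^*}+\frac12\sum_{a\ne a^*}A_a$ arrays.
In the same way, every proper prefix has a special next letter. Unrolling the
recursion bounds the number of arrays by $\sum_\sigma2^{-\nu(\sigma)}$, where $\sigma$
ranges over the input strings and $\nu(\sigma)$ counts the non-special letters of
$\sigma$. A string is determined by the positions and values of its non-special
letters. So at most $2^dG^m$ strings satisfy $\nu(\sigma)\le m$, and each other string
contributes at most $2^{-m}$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:prec}(ii)]
Let $\delta=1/(1000(C+3))$. We maintain the least power of two $N\ge2$ such that at
most $N$ shapes have arrived and all their thicknesses are at least $2^{-b}$, where
$b=N^C$. Whenever $N$ grows, we restart with new bins. As $N\le2n$ throughout, it
suffices to use $O(N^{1-\delta})\cdot\OPT$ bins for each value of $N$. Let
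\[
d=\lceil(\log N)/100\rceil,\qquad K=3^d,\qquad G=2^{100(C+3)}.
\]
Then $N^{0.01}\le K\le3N^{0.016}$ and $G^d\ge N^{C+3}$.

Shapes with $\ell_x\le1/K$ are packed side by side, $K$ per bin. The remaining shapes
with $\ell_y\le1/K$ are treated symmetrically. This takes at most $N/K+2$ bins, and we
ignore these shapes from now on.

In an optimal packing, the bounding box of every other shape contains in its interior
a point $(i/K,j/K)$ with integers $0<i,j<K$. By Lemma~\ref{lem:stack}(ii), the shapes
therefore split into at most $K^2\cdot\OPT$ stacks. Write $L_i\ll L_j$ if
$8K\bw_i\le\bs_j$, and call a set of shapes \emph{unrelated} if this holds for no two
distinct members. Applying Lemma~\ref{lem:stack}(iv) to its last member in each stack
shows that an unrelated set has size at most
\[
\omega=16K^3\cdot\OPT.
\]
This number is needed only in the analysis.

\emph{Step 1: levels and types.} We do the following separately for each of the two
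coordinates. Here $w$ and $s$ denote the thickness and slack in that coordinate. Let
\[
S=\{k\in\mathbb Z: Kw\le2^k\le s/2\}\subseteq[-b,-1].
\]
If $S\ne\emptyset$, the shape is \emph{flexible} in this coordinate. Its \emph{level}
is an element of $S$ divisible by the largest possible power of two, and its
\emph{type} is this power. If $S=\emptyset$, then $s<4Kw$ and the shape is
\emph{rigid}. Its level is $\lceil\log w\rceil$. We color the intervals $(s,8Kw)$ of
the rigid shapes by Fact~\ref{fact:KT} and use the colors as further types. Shapes with
pairwise intersecting intervals are unrelated, so there are at most $1+\log b+3\omega$
types in total. All levels lie in $[-b,0]$.

Let $L_i$ and $L_j$ be two shapes of the same type, with levels $k_i$ and $k_j$. We
claim:
\begin{enumerate}[label=(\alph*)]
\item If $L_i\ll L_j$, then $k_i\le k_j$.
\item If the shapes are rigid, then $k_i\ne k_j$, and $k_i<k_j$ implies
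$s_i+w_i\le s_j$.
\end{enumerate}
For rigid shapes, the inequality $8Kw_i\le s_j$ implies $2w_i<w_j$ and hence $k_i<k_j$.
This proves (a). Since the two intervals are disjoint, this inequality holds for one of
the two orders of the shapes. Together with $s_i+w_i<8Kw_i$, this proves (b).

For flexible shapes, suppose that $k_j<k_i$. The largest power of two dividing these
levels is the same, so some integer $k$ strictly between them is divisible by a larger
power. It lies in neither of the two sets $S$. From $k<k_i$ we get $2^k<Kw_i$, and from
$k>k_j$ we get $2^k>s_j/2$. Thus $s_j<2Kw_i$, and $L_i\ll L_j$ fails. This proves (a).

\emph{Step 2: chains.} A \emph{class} consists of the shapes that have the same type
in $x$ and the same type in $y$. Call a sequence of shapes in a class
\emph{descending} if the $x$-levels strictly increase and the $y$-levels strictly
decrease along it. By (a), its members are unrelated, so its length is at most
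$\omega$. We label each new shape with the pair $(u,v)$, where $u$ and $v$ are the
lengths of the longest descending sequences that currently end and start at it,
respectively. If two shapes form a descending sequence, the one that arrived later has
a larger $u$ or a larger $v$. Hence the shapes of a class with a common label have
pairwise comparable level vectors. We call such a set a \emph{chain}. There are at most
$(1+\log b+3\omega)^2\omega^2$ chains.

\emph{Step 3: bins.} The \emph{key} of a shape is the pair consisting of the sum of its
two levels and its arrival index. Keys are compared lexicographically. Within a chain,
both levels are nondecreasing functions of the key. There are at most
$(2b+1)N\le G^d$ possible keys, so we can sort each chain by Lemma~\ref{lem:strings}
into arrays with slots $0,\dots,K-1$. Every array corresponds to a bin.

A shape in slot $\sigma$ is placed as follows. In a rigid coordinate, its position is
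$s$. In a flexible coordinate with level $k$, its position is $2^k(1+\sigma/K)$, which
is at most $s$. Consider two shapes of an array in slots $\sigma<\sigma'$. In a flexible
coordinate, their levels satisfy $k\le k'$, and the thickness $w$ of the first shape
satisfies
\[
2^k(1+\sigma/K)+w\le2^k\bigl(1+(\sigma+1)/K\bigr)\le2^{k'}(1+\sigma'/K).
\]
In a rigid coordinate, the corresponding inequality is (b). So the first shape precedes
the second, and the packing is valid.

\emph{Counting the bins.} If $\OPT\ge K$, we use at most $N\le N^{0.99}\cdot\OPT$ bins.
Otherwise, $\omega\le16K^4$ and there are $O(K^{16})=O(N^{0.26})$ chains. Apply
Lemma~\ref{lem:strings} with $m=\lfloor\delta\log N\rfloor$. Then
$2^dG^m\le2N^{0.11}$ and $2^{-m}\le2N^{-\delta}$. Summing over the chains and adding the
bins for the ignored shapes gives
\[
O(N^{0.37})+2N^{1-\delta}+N^{0.99}+2=O(N^{1-\delta})
\]
bins in total.
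\end{proof}

\section{Conclusion and open problems}

For deterministic online bin packing, L-shapes are as hard as arbitrary orthogonal
polygons, since the best competitive ratio is $n$ in both cases. With randomization,
the ratio for L-shapes is $(1/2+o(1))n$, and for strip packing it is
$\Theta(n/\log n)$ in both models.

Two finer questions remain open. First, our bounds for randomized bin packing differ in
the lower-order term, and we do not know whether $n/2+O(1)$ can be achieved. Second,
Theorem~\ref{thm:prec} shows that the best exponent for precision $n^C$ is below $1$ and
tends to $1$, but it does not determine this exponent for any fixed $C$.

\begin{thebibliography}{9}

\bibitem{TSP}
A.~Aamand, M.~Abrahamsen, S.~Bartlmae, A.~Khan, L.~Kleist, and C.~D.~T\'oth.
Online geometric packing through online TSP scheduling. arXiv:2607.22179, 2026.

\bibitem{AABK}
A.~Aamand, M.~Abrahamsen, L.~Beretta, and L.~Kleist.
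Online sorting and translational packing of convex polygons.
In \emph{Proc.\ SODA}, 2023. arXiv:2112.03791.

\bibitem{BS}
B.~S.~Baker and J.~S.~Schwarz.
Shelf algorithms for two-dimensional packing problems.
\emph{SIAM J.\ Comput.}, 12(3):508--525, 1983.

\bibitem{BFL}
Y.~Bartal, A.~Fiat, and S.~Leonardi.
Lower bounds for on-line graph problems with application to on-line circuit and optical
routing. \emph{SIAM J.\ Comput.}, 36(2):354--393, 2006.

\bibitem{survey}
B.~Bosek, S.~Felsner, K.~Kloch, T.~Krawczyk, G.~Matecki, and P.~Micek.
On-line chain partitions of orders: a survey. \emph{Order}, 29(1):49--73, 2012.

\bibitem{DOM}
E.~Dell'Arriva, L.~de~Oliveira~Silva, and F.~K.~Miyazawa.
Geometric bin packing beyond convexity: approximation schemes without augmentation.
arXiv:2611.04829, 2026.

\bibitem{GHK}
T.~Gerlach, B.~Hennies, and L.~Kleist.
Online packing of orthogonal polygons.
In \emph{Proc.\ SoCG}, LIPIcs 367, article 52, 2026. arXiv:2603.22098.

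\bibitem{Han}
X.~Han, F.~Y.~L.~Chin, H.-F.~Ting, G.~Zhang, and Y.~Zhang.
A new upper bound 2.5545 on 2D online bin packing.
\emph{ACM Trans.\ Algorithms}, 7(4), 2011.

\bibitem{KT}
H.~A.~Kierstead and W.~T.~Trotter.
An extremal problem in recursive combinatorics.
\emph{Congr.\ Numer.}, 33:143--153, 1981.

\end{thebibliography}
\end{document}
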